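\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bd}{\overline{\delta}}
\newcommand{\bw}{\overline{\omega}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Joint Gaussianity of Many Mutual Informations in IRS-aided Wiretap MIMO Channels: Optimal Error and Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The secrecy of a multiple-input multiple-output (MIMO) link aided by an intelligent reflecting surface (IRS) depends on the joint distribution of the mutual informations (MIs) of all receivers. Zhang and Song proved that a fixed number $K$ of these MIs become jointly Gaussian as the number $M$ of transmit antennas grows. We determine how large $K$ may be. Under their assumptions, imposed uniformly over the MIs, the Gaussian law with closed-form mean and covariance gives the probability of every rectangle with error $\BO(\log(2K)/M)$. The covariance matrix may be singular. We also exhibit a channel for which the error is at least a constant times $\min\{1,\log(2K)/M\}$ for every $K$. Hence the joint central limit theorem (CLT) holds uniformly over the model if and only if $\log K=o(M)$. The same threshold governs the secrecy outage probability (SOP) with $K$ eavesdroppers, and the error bound remains valid with artificial noise (AN).
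\end{abstract}

\section{Introduction}
An IRS lets a network shape its propagation environment, which makes it attractive for physical layer security. However, the reflected signal reaches every receiver near the surface, and a message is secret only if it is hidden from the strongest of them. When the eavesdropper's position is unknown, every candidate position must be counted. Selecting the best entry of a codebook of precoders or phase shifts raises the same issue, and a codebook of $B$ bits produces $2^B$ MIs. These MIs are dependent, because they share the link from the base station (BS) to the IRS, and they may far outnumber the antennas. This paper asks when they can still be treated as jointly Gaussian. We first review the two relevant lines of work.

\subsection{Characterization of the MI Distribution}
Hachem \emph{et al.}~\cite{hachem} proved the CLT for one MI of a correlated Rayleigh channel. The double-scattering channel was treated in~\cite{outage,double}, with $\BO(1/M)$ errors for the mean, variance and characteristic function in~\cite{double}. Zhang and Song~\cite[Theorem 1]{source} established the joint CLT for a fixed number of MIs and derived from it a formula for the SOP with several eavesdroppers. That theorem is the one we improve. Zhuang \emph{et al.}~\cite{twohop} later obtained a bivariate CLT with $\BO(1/M)$ errors for two-hop channels with relay noise. In all these results the number of MIs is fixed.

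\subsection{Gaussian Approximation in High Dimensions}
For a sum of $n$ independent vectors in $\R^K$, the error over rectangles was bounded by $(\log^5(Kn)/n)^{1/4}$ in~\cite{cckk}. Rates of order $n^{-1/2}$, up to logarithms and for general covariance matrices, were recently obtained for sums and martingales~\cite{cckk26,lopes,susun,optimal}. For general vectors, the order $\log^{3/2}K/\sqrt n$ cannot be improved~\cite{fang}. Smooth functions of Gaussian variables were studied in~\cite{chat09}, and their maxima in~\cite{koike19}.

A channel matrix has $n\asymp M^2$ independent entries. The best that a general theorem of this kind can offer is therefore the error $\log^{3/2}K/M$ and the range $\log K=o(M^{2/3})$. We show that IRS-aided channels do better. Our contributions are the following.

1) We prove the joint CLT with error $\BO(\log(2K)/M)$ over all rectangles, for all $K$ and $M$. No separation between the MIs is required. With exact moments in place of the closed forms, the bound also covers direct links and line-of-sight (LoS) components.

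2) We prove a matching lower bound for every $K$. This identifies the worst-case error up to constants and shows that the range $\log K=o(M)$ is sharp.

3) We obtain the same rate and threshold for the multi-eavesdropper SOP formula of~\cite{source}.

\textit{Paper Organization:} Section~\ref{s:model} describes the model. Section~\ref{s:main} states the approximation theorem and its converse, Section~\ref{s:sop} treats the SOP, and Section~\ref{s:con} concludes. The two theorems are proved in the appendices.

\textit{Notations:} The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $|\cdot|$ is the Euclidean norm. The standard normal density and distribution function are $\varphi$ and $\Phi$. For a random vector $\m f$, we write $\m f^G$ for a Gaussian vector with the same mean and covariance. The relation $a\lesssim b$ means $a=\BO(b)$. A constant such as $c_\kappa$ depends only on its subscripts.

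\section{System Model}\label{s:model}
\subsection{Channel Model}
The BS has $M$ antennas and the IRS has $L$ elements. As in~\cite{source}, for $k=1,\dots,K$ let
\begin{equation}\label{model}
\m H_k=\m R_k^{1/2}\m X_k\m B_k\m Y\m T_k^{1/2},\qquad
C_k=\log\det(\m I+z_k^{-1}\m H_k\m H_k^H).
\end{equation}
The matrices $\m Y\in\mathbb C^{L\times M}$ and $\m X_k\in\mathbb C^{N_k\times L}$ have independent $\mathcal{CN}(0,1/M)$ and $\mathcal{CN}(0,1/L)$ entries, respectively. Several indices may share one $\m X_k$. The distinct $\m X_k$ and $\m Y$ are mutually independent.

The remaining quantities are deterministic. The matrix $\m R_k\succeq0$ is the receive correlation, and $\m B_k\in\mathbb C^{L\times L}$ contains the IRS correlations and phase shifts. We have $\m T_k=\m T^{1/2}\m P_k\m T^{1/2}\succeq0$, where $\m T$ is the BS correlation and $\m P_k$ is the input covariance. The noise power is $z_k$. Put $\m S_k=\m B_k^H\m B_k$. The MI in~\cite{source} is $C_k+N_k\log z_k$.

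\subsection{Problem Formulation}
Let $\m c=(C_1,\dots,C_K)^T$. Outage events are described by one interval for each coordinate, so we measure errors by
\[
\rho(\m a,\m a')=\sup_{\mathcal B}|\Prob(\m a\in\mathcal B)-\Prob(\m a'\in\mathcal B)|,
\]
where $\mathcal B$ ranges over all rectangles, that is, products of possibly unbounded intervals. We seek the order, in both $K$ and $M$, of the distance from $\m c$ to its Gaussian approximation.

\subsection{Assumptions and Preliminary Results}
We use the assumptions of~\cite{source}, with one constant $\kappa\ge1$ for all $k$.

\textbf{A.1.} The numbers $L/M$, $N_k/M$ and $z_k$ lie in $[1/\kappa,\kappa]$.

\textbf{A.2.} $\|\m R_k\|,\|\m S_k\|,\|\m T_k\|\le\kappa$.

\textbf{A.3.} $\Tr\m R_k,\Tr\m S_k,\Tr\m T_k\ge M/\kappa$.

Let $(\delta_k,\bd_k,\omega_k,\bw_k)$ be the unique positive solution (see~\cite{double}) of
\begin{equation}\label{fp}
\delta_k=\frac{\Tr\m R_k\m G_{R,k}}L,\quad
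\bd_k=\frac{\bw_k\Tr\m S_k\m F_k}L,\quad
\omega_k=\frac{\delta_k\Tr\m S_k\m F_k}M,\quad
\bw_k=\frac{\Tr\m T_k\m G_{T,k}}M,
\end{equation}
where $\m G_{R,k}=(z_k\m I+\bd_k\m R_k)^{-1}$, $\m F_k=(\m I+\delta_k\bw_k\m S_k)^{-1}$ and $\m G_{T,k}=(\m I+\omega_k\m T_k)^{-1}$. All four numbers are bounded above and away from zero in terms of $\kappa$. Indeed, A.1 and A.2 give upper bounds first for $\delta_k,\bw_k$ and then for $\bd_k,\omega_k$, and A.3 gives lower bounds in the same order. Define $\mu_k=\omega_k\bw_k$ and
\[
\overline C_k=\log\det(\m I+z_k^{-1}\bd_k\m R_k)+\log\det(\m I+\delta_k\bw_k\m S_k)+\log\det(\m I+\omega_k\m T_k)-2M\mu_k .
\]

\begin{lemma}[{\cite[Theorem 1]{double}}]\label{l:mean}
Under A.1--A.3, $|\E C_k-\overline C_k|\le c_\kappa/M$.
\end{lemma}
The cited theorem concerns sequences of channels. The uniform form follows by absorbing $z_k$ into $\m R_k$ and choosing a nearly worst channel for each $M$.

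\begin{lemma}\label{l:gauss}
Let $\m a,\m a'$ be Gaussian vectors in $\R^n$ whose means differ entrywise by at most $\varepsilon$ and whose covariances differ entrywise by at most $\varepsilon^2$.

(i) $|\E\max_i a_i-\E\max_i a_i'|\le\varepsilon(1+2\sqrt{\log n})$.

(ii) If $\Var a_i\ge v>0$ for all $i$, then $\rho(\m a,\m a')\le c_v\,\varepsilon\log(2n)$.
\end{lemma}
Part (i) is the bound of~\cite{chat05} after a shift of the mean. Part (ii) combines Nazarov's inequality~\cite[Lemma A.1]{cck17}, for the mean, with~\cite[Proposition 2.1]{cckk}, for the covariance. Both are applied to $(\m a,-\m a)$.

\section{Joint Distribution of Many MIs}\label{s:main}
With the quantities in Table~\ref{tab}, define the $K\times K$ matrix $\m M$ by
\begin{equation}\label{cov}
[\m M]_{k,l}=-\log\big[(1-\iota\nu_R\widetilde\nu_S)(1-\nu_S\nu_T)-\iota\nu_R\nu_T|\nu_I|^2\big].
\end{equation}
This equals the expression in~\cite[Theorem 1]{source} when $\m X_k\ne\m X_l$ or $\m B_k=\m B_l$, which covers the applications there. We derive~\eqref{cov} for all pairs, including one receiver with two different phase configurations.

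\begin{table}[ht]
\centering
\caption{Notations for a pair $(k,l)$.}\label{tab}
\begin{tabular}{cl|cl}
\toprule
$\nu_R$&$\frac1L\Tr\m R_k\m G_{R,k}\m R_l\m G_{R,l}$&
$\nu_T$&$\frac1M\Tr\m T_k\m G_{T,k}\m T_l\m G_{T,l}$\\[3pt]
$\nu_S$&$\frac{\delta_k\delta_l}M\Tr\m S_k\m F_k\m S_l\m F_l$&
$\widetilde\nu_S$&$\frac{\bw_k\bw_l}L\Tr\m B_k\m F_k\m B_k^H\m B_l\m F_l\m B_l^H$\\[3pt]
$\nu_I$&$\frac1{\sqrt{LM}}\Tr\m F_k\m B_k^H\m B_l\m F_l$&
$\iota$&$1$ if $\m X_k=\m X_l$, and $0$ otherwise\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Joint CLT for any number of MIs]\label{t:up}
Under A.1--A.3, $\m M$ is well defined and positive semi-definite. Let $\m g$ be Gaussian with mean $(\overline C_1,\dots,\overline C_K)^T$ and covariance $\m M$. For all $K,M\ge1$,
\begin{equation}\label{main}
\rho(\m c,\m g)\le c_\kappa\frac{\log(2K)}M .
\end{equation}
More generally, let $\mathcal I$ be either $\{1,\dots,K\}$ or $\{k:\m X_k=\m X_j\}$ for some $j$. Suppose that every row of $\m U\in\R^{n\times K}$ satisfies $\sum_k|U_{ik}|\le4$ and $|\sum_{k\in\mathcal I}U_{ik}\mu_k|\ge b>0$. Then
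\begin{equation}\label{mainU}
\rho(\m U\m c,\m U\m g)\le c_{\kappa,b}\frac{\log(n+K)}M .
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{a:up}.\end{proof}

\begin{theorem}[Converse]\label{t:low}
There are absolute constants $\eta,c>0$ and $M_0,K_0$ with the following property. Let $M\ge M_0$, $N_k=L=N=\lfloor\eta^2M\rfloor$ and $z_k=1/\eta$. Let all $\m R_k,\m B_k,\m T_k$ be identity matrices, and let the $\m X_k$ be independent. For every $K\ge1$,
\begin{equation}\label{low}
\rho(\m c,\m g)\ge c\min\Big\{1,\frac{\log(2K)}M\Big\}.
\end{equation}
If $K_0\le K\le e^N$ and one more receiver of the same kind is given the index $0$, then also
\begin{equation}\label{lowsop}
\sup_R\Big|\Prob\big(C_0-\max_{1\le k\le K}C_k<R\big)-\Prob\big(g_0-\max_{1\le k\le K}g_k<R\big)\Big|\ge c\,\frac{\log(2K)}M .
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{a:low}.\end{proof}

\begin{remark}
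Fix any $\kappa$ large enough to admit this example. The largest value of $\rho(\m c,\m g)$ under A.1--A.3 then has exact order $\min\{1,\log(2K)/M\}$, and it tends to zero if and only if $\log K=o(M)$. In particular, the Gaussian model is valid for every codebook of $o(M)$ bits that satisfies the assumptions, however close its entries are to each other.
\end{remark}

\begin{remark}
The rate has an intuitive explanation. A skewness of order $1/M$ displaces the largest of $K$ MIs by about $\log K/M$. The maximum of independent variables has spread $1/\sqrt{\log K}$, which would turn this displacement into an error $\log^{3/2}K/M$. Here the energy $\|\m Y\|_F^2$ of the shared link moves all MIs together and keeps the spread of order one. For sums of independent vectors, the benefit of a common factor was observed by Koike~\cite{koike21}.
\end{remark}

\begin{proposition}[Direct links and LoS components]\label{p:los}
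Assume A.1--A.3 and replace the channel in~\eqref{model} by
\[
\m H_k=(\m E_{k,1}+\m R_k^{1/2}\m X_k\m B_k)(\m E_{k,2}+\m Y\m T_k^{1/2})+\m E_{k,3}+\m E_{k,4}\m X_k'\m E_{k,5}.
\]
Here the $\m E_{k,i}$ are deterministic with norm at most $\kappa$, the $\m X_k'\in\mathbb C^{N_k\times M}$ have independent $\mathcal{CN}(0,1/M)$ entries, and all distinct Gaussian matrices are independent. Each $\m X_k'$ is distinct from $\m Y$ and from the $\m X_l$. Then $\rho(\m c,\m c^G)\le c_\kappa\log(2K)/M$.
\end{proposition}
\begin{proof}See the end of Appendix~\ref{a:up}.\end{proof}

\section{Secrecy Outage Probability}\label{s:sop}
Return to~\eqref{model}, with a legitimate user $B$ and eavesdroppers $E_1,\dots,E_K$, none of whom shares the matrix $\m X_B$. Let $\m P_W$ and $\m P_V$ be the covariances of the signal and the AN, and let $\m P_U=\m P_W+\m P_V$. Index each MI by its receiver and its input covariance. The secrecy rate against $E_k$ is
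\[
s_k(\m c)=\begin{cases}C_{BW}-C_{E_kW}&\text{without AN},\\
C_{BU}-C_{BV}-C_{E_kU}+C_{E_kV}&\text{with AN}.\end{cases}
\]
The SOP is $P_{out}(R)=\Prob(\min_ks_k(\m c)<R)$. The approximation proposed in~\cite{source} is $\widehat P_{out}(R)=\Prob(\min_ks_k(\m g)<R)$.

\begin{proposition}\label{p:sop}
Suppose that the MIs involved satisfy A.1--A.3 and that $\Tr\m T\m P_W\ge M/\kappa$. With or without AN,
\[
\sup_R|P_{out}(R)-\widehat P_{out}(R)|\le c_\kappa\frac{\log(2K)}M .
\]
\end{proposition}
\begin{proof}
Apply~\eqref{mainU} to the rectangle $[R,\infty)^K$, with $\mathcal I$ the indices of the user $B$. Without AN we may take $b=\mu_{BW}$, which is bounded below. With AN we need a lower bound for $b=|\mu_{BU}-\mu_{BV}|$. Drop the index $B$. For either input covariance,~\eqref{fp} gives
\[
M\mu=\Tr\bd\m R(z\m I+\bd\m R)^{-1}=\Tr\delta\bw\m S(\m I+\delta\bw\m S)^{-1}.
\]
By A.3, these traces have derivatives $\gtrsim M$ in $\bd$ and in $\delta\bw$, respectively. So $\bd$ and $\delta\bw$ differ by $\BO(b)$ between the two inputs. By~\eqref{fp}, so do $\delta$ and $\omega$. Since $M\mu_j=M-\Tr(\m I+\omega_j\m T_j)^{-1}$ for $j=U,V$,
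\[
b\gtrsim\frac1M\Tr\big[(\m I+\omega_V\m T_V)^{-1}-(\m I+\omega_V\m T_U)^{-1}\big]
=\frac{\omega_V}M\int_0^1\Tr\big(\m I+\omega_V(\m T_V+t\m T_W)\big)^{-2}\m T_W\,dt\gtrsim1,
\]
with constants depending only on $\kappa$.
\end{proof}
By~\eqref{lowsop}, this rate is optimal already without AN. The condition $\log K=o(M)$ is also necessary in the worst case: for $K>e^N$, repeat eavesdroppers in the example.

\section{Conclusion and Future Works}\label{s:con}
The Gaussian approximation of $K$ MIs of the IRS-aided double-scattering channel has worst-case error of order $\min\{1,\log(2K)/M\}$ over rectangles. The converse uses one fixed noise level and aspect ratio, so particular channels may have a smaller error. The constants depend on $\kappa$ and have not been optimized. We leave open the optimal dependence on $K$ under non-Gaussian fading, and the corrected law when $\log K$ is comparable to $M$.

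\appendices
\section{The Proof of Theorem~\ref{t:up}}\label{a:up}
We first compare expected maxima of smooth functions of a Gaussian vector. We then use the radius of one channel matrix to express rectangle probabilities through such maxima. Finally, we verify the hypotheses for the MIs and evaluate their covariances. Throughout, $\m x$ is a real standard Gaussian vector. Implicit constants are absolute in the first two subsections.

\subsection{Comparison of Expected Maxima}
The next lemma is a tool of second-order Poincar\'e type~\cite{chat09,koike19}. Its proof combines a Brownian embedding, as in~\cite{emz}, with an It\^o expansion in the conditional variance, as in~\cite{alos}. It relies on the log-concavity of softmax weights, which is also used in~\cite{susun,optimal}.

\begin{lemma}\label{l:max}
Let $\m f=(f_1(\m x),\dots,f_n(\m x))$, where the $f_i$ are smooth and $\|\nabla^2f_i\|\le\varepsilon$ everywhere. Then
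\[
|\E\max_if_i-\E\max_if_i^G|\le8\varepsilon\log n .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: log-concave partitions.} Let $\boldsymbol\gamma$ be standard Gaussian in $\R^n$, and put $\mathcal Q(\phi)=\|\E(\boldsymbol\gamma\boldsymbol\gamma^T-\m I)\phi(\boldsymbol\gamma)\|_*$. If $\phi_1,\dots,\phi_r$ are positive, log-concave and sum to one, then
\begin{equation}\label{part}
\sum_i\mathcal Q(\phi_i)\le4\log r .
\end{equation}
To see this, let $p_i=\E\phi_i$. Let $\m v_i$ and $\boldsymbol\Sigma_i$ be the mean and covariance of the Gaussian law reweighted by $\phi_i/p_i$. The Brascamp--Lieb inequality~\cite{bl} gives $\boldsymbol\Sigma_i\preceq\m I$, so $\mathcal Q(\phi_i)\le p_i(|\m v_i|^2+\Tr(\m I-\boldsymbol\Sigma_i))$. Since $\sum_i\phi_i=1$, we have $\sum_ip_i\Tr(\m I-\boldsymbol\Sigma_i)=\sum_ip_i|\m v_i|^2$. By Jensen's inequality,
\[
e^{|\m v_i|^2}\le p_i^{-1}\E\phi_ie^{\m v_i^T\boldsymbol\gamma}\le p_i^{-1}e^{|\m v_i|^2/2}.
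\]
Hence $\sum_i\mathcal Q(\phi_i)\le4\sum_ip_i\log(1/p_i)$, which proves~\eqref{part}.

\emph{Step 2: interpolation.} Add a small multiple of a new independent Gaussian variable to each $f_i$. This preserves the Hessian bound and makes the conditional covariances below positive definite. The multiple is sent to zero at the end.

Write $\m x=\m x_1$ for a Brownian motion $(\m x_s)$, and let $\E_s$ and $\Cov_s$ be conditional on its past. For $s<1$ put
\[
\m m_s=\E_s\m f,\quad \m V_s=\Cov_s(\m f),\quad \m u_j=\E_s\nabla f_j,\quad \m w_{kl}=\Cov_s(\nabla f_k,f_l).
\]
It\^o's formula applied to $\E_sf_j$ and $\E_sf_kf_l$ gives
\[
dm_j=\m u_j^Td\m x_s,\qquad dV_{kl}=-\m u_k^T\m u_l\,ds+(\m w_{kl}+\m w_{lk})^Td\m x_s .
\]
Let $h(\m v)=\varepsilon\log\sum_ie^{v_i/\varepsilon}$ and $\Psi(\m m,\m V)=\E h(\m m+\m V^{1/2}\boldsymbol\gamma)$. Subscripts on $\Psi$ denote derivatives in $\m m$, all of which are bounded. The derivative of $\Psi$ in a symmetric direction $\dot{\m V}$ is $\frac12\sum_{k,l}\Psi_{kl}\dot V_{kl}$. The second derivatives therefore cancel in the drift of $\Psi(\m m_s,\m V_s)$. The stochastic integrands have polynomial growth, so
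\begin{equation}\label{ito}
\E h(\m f)-\E h(\m f^G)=\int_0^1\E\Big[\sum_{j,k,l}\Psi_{jkl}\m u_j^T\m w_{kl}+\frac12\sum_{i,j,k,l}\Psi_{ijkl}\m w_{ij}^T\m w_{kl}\Big]ds .
\end{equation}

\emph{Step 3: the two sums.} Let $\m A=\m V_s^{1/2}$, $\m W_0=[\m u_1,\dots,\m u_n]$ and $\m W_k=[\m w_{k1},\dots,\m w_{kn}]$. For a unit vector $\m e$ and $\m a\in\R^n$,
\[
\m e^T\m W_0\m a=\frac{\Cov_s(\m e^T\m x_1,\m a^T\m f)}{1-s},\qquad
\m e^T\m W_k\m a=\Cov_s(\m e^T\nabla f_k,\m a^T\m f).
\]
The Cauchy--Schwarz and Gaussian Poincar\'e inequalities yield $\|\m W_0\m A^{-1}\|\le(1-s)^{-1/2}$ and $\|\m W_k\m A^{-1}\|\le\varepsilon(1-s)^{1/2}$.

Regard the derivatives of $h$ at $\m m_s+\m A\boldsymbol\gamma$ as functions of $\boldsymbol\gamma$. Gaussian integration by parts gives $\|\m A(\nabla^2\Psi_k)\m A\|_*=\mathcal Q(\partial_kh)$, and likewise for $\Psi_{ik}$. The two sums in~\eqref{ito} are $\sum_k\Tr(\nabla^2\Psi_k\,\m W_0^T\m W_k)$ and $\sum_{i,k}\Tr(\nabla^2\Psi_{ik}\,\m W_i^T\m W_k)$. The bracket is thus bounded in absolute value by
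\[
\varepsilon\sum_k\mathcal Q(\partial_kh)+\frac{\varepsilon^2(1-s)}2\sum_{i,k}\mathcal Q(\partial_{ik}h).
\]
The functions $\pi_k=\partial_kh$ form a log-concave partition of unity, and so do the $n^2$ products $\pi_i\pi_k$. Also $\varepsilon\partial_{ik}h=1_{\{i=k\}}\pi_k-\pi_i\pi_k$. By~\eqref{part}, the last display is at most $(4+6(1-s))\varepsilon\log n$, whose integral is $7\varepsilon\log n$. Since $0\le h(\m v)-\max_iv_i\le\varepsilon\log n$, the lemma follows.
\end{proof}

\subsection{From Maxima to Rectangles}
Split $\m x=(\m y,\m y')$ with $\m y\in\R^d$, $d\ge2$. Put $\chi=\chi(\m y)=(|\m y|^2-d)/\sqrt{2d}$. Then $\E\chi=0$ and $\Var\chi=1$, and integration by parts gives
\begin{equation}\label{radcov}
\sqrt{2d}\,\Cov(f,\chi)=\E\,\m y^T\nabla_{\m y}f=\E\Delta_{\m y}f .
\end{equation}
Let $\xi\sim\mathcal N(0,1)$ be independent of $\m x$, and let $q$ be the increasing function for which $q(\xi)$ has the law of $|\m y|$. Set $\m y^*=q(\xi)\m y/|\m y|$. Then $\m x^*=(\m y^*,\m y')$ has the law of $\m x$.

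\begin{lemma}\label{l:q}
We have $|q(\xi)-\sqrt d|\lesssim1+|\xi|$ and $|q(\xi)-\sqrt d-\xi/\sqrt2|\lesssim(1+\xi^2)/\sqrt d$. Moreover, with $p=\sqrt{d/2}$,
\begin{equation}\label{cf}
\chi(\m y^*)=\xi+\frac{\xi^2+\tau_d(\xi)}{3p}+\BO\Big(\frac{1+|\xi|^3}{p^2}\Big),
\end{equation}
where $|\tau_d|\lesssim1$, and $\tau_d\to-1$ pointwise as $d\to\infty$.
\end{lemma}
\begin{proof}
We use Temme's substitution~\cite{temme}. Let $\lambda:\R\to(0,\infty)$ be the smooth increasing solution of $\lambda-1-\log\lambda=t^2/2$. Taylor expansion and the bound $\lambda\lesssim1+t^2$ give, on all of $\R$,
\[
\lambda=1+t+t^2/3+\BO(|t|^3),\qquad \sqrt\lambda=1+t/2+\BO(t^2),\qquad\sqrt\lambda=1+\BO(|t|).
\]
Define $w=w(\xi)$ by $q(\xi)^2=d\lambda(w/p)$. A change of variables in the gamma density shows that $w$ has density proportional to $\varphi(w)j(w/p)$, where $j(t)=t/(\lambda(t)-1)=1-t/3+\BO(t^2)$.

The function $(\log j)'=1/t-t\lambda/(\lambda-1)^2$ extends continuously to $0$ and vanishes at $\pm\infty$, so it is bounded by some $c_1$. By monotonicity of the likelihood ratios, $w$ lies stochastically between $\xi-c_1/p$ and $\xi+c_1/p$. Since $w(\xi)$ is increasing, $|w-\xi|\le c_1/p$. The three estimates follow, with $\tau_d=3p(w-\xi)$. Finally, $\Prob(w\le t)=\Phi(t)+\varphi(t)/(3p)+\BO(p^{-2})$, and inverting this gives $\tau_d\to-1$.
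\end{proof}

\begin{lemma}\label{l:rad}
Suppose that $|\nabla f|\le a$ and $\|\nabla^2f\|\le a/\sqrt d$ everywhere, and let $\beta=\Cov(f,\chi)$. Then $|\beta|\le a$ and
\[
|f(\m x^*)-f(\m x)-\beta(\xi-\chi(\m y))|\lesssim\frac a{\sqrt d}(\xi^2+\Lambda_f).
\]
Here $\Lambda_f\ge1$ is a function of $\m x$ alone, and $\E e^{c_2\Lambda_f}\le2$ for an absolute $c_2>0$.
\end{lemma}
\begin{proof}
The Poincar\'e inequality gives $|\beta|\le a$. Let $\zeta=|\m y|-\sqrt d$ and $\m p=\m y/\max(|\m y|,\sqrt d)$. The map $\m p$ is $d^{-1/2}$-Lipschitz and has norm at most one. It lies within $|\zeta|/\sqrt d$ of both $\m y/|\m y|$ and $\m y/\sqrt d$. Hence $D=\m p^T\nabla_{\m y}f$ is $2a/\sqrt d$-Lipschitz, and $\E D=\sqrt2\beta+\BO(a/\sqrt d)$ by~\eqref{radcov}.

Put $\Lambda_f=1+\zeta^2+d(D-\E D)^2/a^2$. Gaussian concentration gives its exponential moment, and
\[
\m y^T\nabla_{\m y}f/|\m y|=\sqrt2\beta+\BO\big(a\sqrt{\Lambda_f/d}\big).
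\]
Let $s=q(\xi)-|\m y|$. By Lemma~\ref{l:q} and the identity $\chi=\sqrt2\zeta+\zeta^2/\sqrt{2d}$,
\[
s^2\lesssim\xi^2+\Lambda_f,\qquad\sqrt2s=\xi-\chi+\BO\big((\xi^2+\Lambda_f)/\sqrt d\big).
\]
Insert these estimates into Taylor's formula $f(\m x^*)=f(\m x)+s\,\m y^T\nabla_{\m y}f/|\m y|+\BO(as^2/\sqrt d)$.
\end{proof}

\begin{lemma}\label{l:rect}
Let $f_1,\dots,f_n$ be smooth, with $|\nabla f_i|\le a$, $\|\nabla^2f_i\|\le a/\sqrt d$ and $|\Cov(f_i,\chi)|\ge\beta_0>0$. Then
\[
\rho(\m f,\m f^G)\lesssim\frac{a\log(2n)}{\beta_0\sqrt d}.
\]
\end{lemma}
\begin{proof}
Divide each $f_i$ by $\Cov(f_i,\chi)$. This does not change $\rho$. Put $\varepsilon=a/(\beta_0\sqrt d)\ge d^{-1/2}$ and $\m r=\m f(\m x)-\chi(\m y)\m 1$. The coordinates of $\m r$ have Hessians of norm $\BO(\varepsilon)$ and are uncorrelated with $\chi$. Thus $\m f^G$ has the law of $\m r^G+\xi\m 1$, with independent summands.

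By monotone limits it suffices to treat a bounded rectangle $\mathcal B=\prod_i[s_i,t_i]$. We have $\m v+\xi\m 1\in\mathcal B$ exactly when $u_-(\m v)\le\xi\le u_+(\m v)$, where
\[
u_-(\m v)=\max_i(s_i-v_i),\qquad u_+(\m v)=\min_i(t_i-v_i).
\]
Let $\Lambda=\max_i\Lambda_{f_i}$, so that $\E\Lambda\lesssim\log(2n)$. By Lemma~\ref{l:rad}, the events $\m f(\m x^*)\in\mathcal B$ and $\m r+\xi\m 1\in\mathcal B$ can differ only if $\xi$ is within $\BO(\varepsilon(\xi^2+\Lambda))$ of $u_-(\m r)$ or $u_+(\m r)$. Condition on $\m x$ and split according to $j\le|\xi|<j+1$. The conditional probability is $\lesssim\varepsilon\sum_{j\ge0}\varphi(j)((j+1)^2+\Lambda)\lesssim\varepsilon\Lambda$. This replacement therefore costs $\BO(\varepsilon\log(2n))$.

It remains to replace $\m r$ by $\m r^G$. Put $m_t=\max(u_-,-t)+\max(-u_+,-t)$. The set $[u_-,u_+]\cap[-t,t]$ has length $\max(m_t,0)-m_t$. Since $\varphi(u)=\int_{|u|}^\infty t\varphi(t)\,dt$,
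\[
\Prob(\m v+\xi\m 1\in\mathcal B)=\int_0^\infty t\varphi(t)\big[\max(m_t(\m v),0)-m_t(\m v)\big]dt .
\]
Each term in the bracket is a maximum of at most $(n+1)^2+1$ affine functions of $\m v$ whose coefficient vectors have $\ell_1$ norm at most $2$. By Lemma~\ref{l:max}, its expectations at $\m r$ and at $\m r^G$ differ by $\BO(\varepsilon\log(2n))$, uniformly in $t$. Integration completes the proof.
\end{proof}

\subsection{Regularity of the MIs}\label{a:reg}
From now on, $\m x$ lists the standardized real and imaginary parts of the entries of the distinct Gaussian matrices. Call a smooth matrix function $\m Z(\m x)$ \emph{$(a,m)$-regular} if, everywhere and for derivatives in every unit direction,
\[
\|\m Z\|\le a,\qquad\|\partial\m Z\|_F\le a/\sqrt m,\qquad\|\partial^2\m Z\|_*\le a/m .
\]
The product of an $(a,m)$-regular and an $(a',m)$-regular function is $(4aa',m)$-regular.

Let $\psi$ be real, smooth and compactly supported, with $\psi(t)=t$ for $|t|\le r$. If a Hermitian $\m Z$ satisfies the two derivative bounds, then $\psi(\m Z)$ is $(c_{a,\psi},m)$-regular. This follows by writing $\psi$ as a Fourier integral, because Duhamel's formula gives
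\[
\|\partial e^{\jmath t\m Z}\|_F\le|t|\,\|\partial\m Z\|_F,\qquad
\|\partial^2e^{\jmath t\m Z}\|_*\le|t|\,\|\partial^2\m Z\|_*+t^2\|\partial\m Z\|_F^2 .
\]
For a rectangular $\m X$, let $\widetilde{\m X}$ be the upper right block of $\psi\left(\left[\begin{smallmatrix}0&\m X\\\m X^H&0\end{smallmatrix}\right]\right)$. It equals $\m X$ when $\|\m X\|\le r$.

In the rest of this appendix, constants may depend on $\kappa$. By the standard tail bound for Gaussian matrices, we can choose $r=r(\kappa)$ so that each Gaussian matrix has norm above $r$ with probability at most $e^{-4M}$. Define $\widetilde{\m H}_k$ and $\widetilde C_k$ from the truncated matrices. Then $\m Z=z_k^{-1}\widetilde{\m H}_k\widetilde{\m H}_k^H\succeq0$ is $(\BO(1),M)$-regular. With $\m Q=(\m I+\m Z)^{-1}$ we have $\partial\widetilde C_k=\Tr\m Q\partial\m Z$ and $\partial^2\widetilde C_k=\Tr\m Q\partial^2\m Z-\Tr(\m Q\partial\m Z)^2$. Also $C_k$ and $\widetilde C_k$ have $L^4$ norms $\BO(M)$. Consequently,
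\begin{equation}\label{trunc}
|\nabla\widetilde C_k|\lesssim1,\quad\|\nabla^2\widetilde C_k\|\lesssim\frac1M,\quad
\Prob(\widetilde C_k\ne C_k)\lesssim e^{-4M},\quad\|\widetilde C_k-C_k\|_{L^2}\lesssim Me^{-M}.
\end{equation}

\subsection{The Evaluation of the Covariances}
Lemma~\ref{l:gauss} takes the square root of the covariance error, so we need that error to be $\BO(M^{-2})$. We use the Gaussian tools of~\cite{hachem,double} after a linearization; compare~\cite{bcdf}.

\begin{lemma}\label{l:cov}
The matrix $\m M$ is well defined and positive semi-definite, and
\[
\Cov(C_k,C_l)=[\m M]_{k,l}+\BO(M^{-2}).
\]
If $\m y$ lists the coordinates of $\m Y$ or those of $\m X_k$, then $\E\,\m y^T\nabla_{\m y}C_k=2M\mu_k+\BO(M^{-1})$.
\end{lemma}
\begin{proof}
Assume first that $M$ is large. Absorb $z_k$ into $\m R_k$, so that $z_k=1$. By padding $\m R_k$ or $\m R_l$ with zeros and adding independent Gaussian rows, we may assume $N_k=N_l$.

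\emph{Step 1: linearization.} Suppress the index $k$. On blocks of sizes $N,L,L,M$, with projections $\Pi_1,\dots,\Pi_4$, set
\[
\cW=\begin{bmatrix}0&\m X\\\m X^H&0\end{bmatrix}\oplus\begin{bmatrix}0&\m Y\\\m Y^H&0\end{bmatrix},\quad
\cD=(-\m R)\oplus\begin{bmatrix}0&\m B\\\m B^H&0\end{bmatrix}\oplus\m T,\quad
\cG=(\m I-\cD\cW)^{-1}\cD .
\]
Block elimination shows that $C=\log\det(\m I-\cD\cW)$. It expresses each block of $\cG$ as a polynomial in the factors of $\m H$, their adjoints and $(\m I+\m H\m H^H)^{-1}$. Hence $\|\cG\|$ has bounded moments of every order. In particular,
\begin{align*}
\cG_{11}&=-\m R^{1/2}(\m I+\m H\m H^H)^{-1}\m R^{1/2},&\cG_{33}&=\m B^H\m X^H\cG_{11}\m X\m B,\\
\cG_{44}&=\m T^{1/2}(\m I+\m H^H\m H)^{-1}\m T^{1/2},&\cG_{22}&=\m B\m Y\cG_{44}\m Y^H\m B^H .
\end{align*}
We have $\partial C=-\Tr\cG\partial\cW$, $\partial\cG=\cG(\partial\cW)\cG$ and $\|\partial\cW\|_F\lesssim M^{-1/2}$. The Poincar\'e inequality then gives the following fact.
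\begin{itemize}
\item[(V)] The trace of a product of one or two matrices of type $\cG$ and bounded deterministic matrices has variance $\BO(1)$.
\end{itemize}
For deterministic $\m A$, we have $\E\cW_k\m A\cW_l=\mathcal S_\iota(\m A)$, where
\[
\mathcal S_\iota(\m A)=\sum_{a,b=1}^4[\m J_\iota]_{ab}\Tr(\m A\Pi_a)\Pi_b,\qquad
\m J_\iota=\frac\iota L\begin{bmatrix}0&1\\1&0\end{bmatrix}\oplus\frac1M\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]

\emph{Step 2: one resolvent.} The numbers
\[
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=\E\Big(-\frac{\Tr\cG_{11}}L,\frac{\Tr\cG_{22}}L,-\frac{\Tr\cG_{33}}M,\frac{\Tr\cG_{44}}M\Big)
\]
are nonnegative and bounded. Put $\Omega=\E\mathcal S_1(\cG)=\alpha_2\Pi_1-\alpha_1\Pi_2+\alpha_4\Pi_3-\alpha_3\Pi_4$ and $\m F=(\m I+\alpha_1\alpha_4\m S)^{-1}$. Direct multiplication shows that $\cA=(\m I-\cD\Omega)^{-1}\cD$ is the bounded matrix
\begin{equation}\label{A}
\cA=\big(-\m R(\m I+\alpha_2\m R)^{-1}\big)\oplus
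\begin{bmatrix}\alpha_4\m B\m F\m B^H&\m B\m F\\\m F\m B^H&-\alpha_1\m S\m F\end{bmatrix}
\oplus\m T(\m I+\alpha_3\m T)^{-1},
\end{equation}
and that
\begin{equation}\label{res}
\cG=\cA+\cA(\cW-\Omega)\cG .
\end{equation}
Integration by parts gives $\E\cW\cG=\E\mathcal S_1(\cG)\cG$. By (V), for every bounded deterministic $\m A$,
\begin{equation}\label{one}
\E\Tr\m A\cG=\Tr\m A\cA+\BO(M^{-1}).
\end{equation}
Taking $\m A=\Pi_a$ shows that $(\alpha_1,\dots,\alpha_4)$ solves~\eqref{fp} up to $\BO(M^{-2})$. By A.3 the $\alpha_a$ are bounded away from zero.

Now write~\eqref{fp} in the logarithms of the four variables. On the relevant bounded range, the first and fourth right-hand sides are Lipschitz with a constant $\vartheta=\vartheta(\kappa)<1$. The second and third are $1$-Lipschitz in the maximum norm, since their partial derivatives are $1-u$ and $-u$ for some $u\in[0,1]$. Let $e_a$ be the absolute logarithmic errors relative to $(\delta,\bd,\omega,\bw)$. Then
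\[
\max(e_1,e_4)\le\vartheta\max(e_2,e_3)+\BO(M^{-2}),\qquad
\max(e_2,e_3)\le\max(e_1,e_4)+\BO(M^{-2}).
\]
Thus $(\alpha_1,\dots,\alpha_4)=(\delta,\bd,\omega,\bw)+\BO(M^{-2})$.

Scaling $\m X$ and scaling $\m Y$ have the same effect on $C$. In both cases, therefore,
\[
\E\,\m y^T\nabla_{\m y}C=-\E\Tr(\Pi_3+\Pi_4)\cW\cG=-\frac2M\E[\Tr\cG_{33}\Tr\cG_{44}]=2M\mu+\BO(M^{-1}).
\]

\emph{Step 3: two resolvents.} Let $\m x'$ be an independent copy of $\m x$. For $t\in[0,1]$ put $\cG=\cG_k(\m x)$ and $\cG'=\cG_l(t\m x+\sqrt{1-t^2}\,\m x')$. Define $4\times4$ matrices by
\[
[\Gamma_t]_{ab}=\E\Tr\cG\Pi_a\cG'\Pi_b,\qquad[\overline\Gamma]_{ab}=\Tr\overline\cA_k\Pi_a\overline\cA_l\Pi_b,
\]
where $\overline\cA$ is~\eqref{A} at the exact solution of~\eqref{fp}. Write $\m J=\m J_\iota$. The Gaussian covariance identity gives
\[
\Cov(C_k,C_l)=\int_0^1\E\,\nabla C_k(\m x)^T\nabla C_l(t\m x+\sqrt{1-t^2}\,\m x')\,dt=\int_0^1\Tr(\Gamma_t\m J)\,dt .
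\]
Insert~\eqref{res} into $\Gamma_t$ and integrate by parts:
\[
\E(\cW_k-\Omega_k)\cG\Pi_a\cG'=\E(\mathcal S_1(\cG)-\Omega_k)\cG\Pi_a\cG'+t\,\E\mathcal S_\iota(\cG\Pi_a\cG')\cG' .
\]
By (V), the first term contributes $\BO(M^{-1})$ to the trace, and the expectations in the second term factor with the same error. Together with~\eqref{one}, this gives $\Gamma_t=\overline\Gamma+t\Gamma_t\m J\overline\Gamma+\BO(M^{-1})$. It follows that
\[
(\m I+t\Gamma_t\m J)(\m I-t\overline\Gamma\m J)=\m I+\BO(M^{-2}).
\]
Since $\Gamma_t\m J$ is bounded, $\m I-t\overline\Gamma\m J$ has a bounded inverse, uniformly in $t$. Hence $\Gamma_t\m J=\overline\Gamma\m J(\m I-t\overline\Gamma\m J)^{-1}+\BO(M^{-2})$, and
\[
\Tr(\Gamma_t\m J)=-\frac d{dt}\log\det(\m I-t\overline\Gamma\m J)+\BO(M^{-2}).
\]
By~\eqref{A}, $\overline\Gamma$ has diagonal $(L\nu_R,L\widetilde\nu_S,M\nu_S,M\nu_T)$. Its only other nonzero entries are $\sqrt{LM}\nu_I$ and its conjugate, in positions $(2,3)$ and $(3,2)$. So
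\[
\det(\m I-t\overline\Gamma\m J)=(1-t^2\iota\nu_R\widetilde\nu_S)(1-t^2\nu_S\nu_T)-t^4\iota\nu_R\nu_T|\nu_I|^2 .
\]
This is real, nonzero on $[0,1]$ and equal to one at $t=0$, so it is positive. Integration over $t$ proves the covariance estimate.

Finally, we enlarge the system as in~\cite{najim}. Replace every deterministic matrix by its Kronecker product with $\m I_m$. This preserves A.1--A.3,~\eqref{fp} and Table~\ref{tab}. Letting $m\to\infty$ shows, for every $M$, that $\m M$ is well defined, has bounded entries and is a limit of covariance matrices. The estimates for bounded $M$ are then immediate.
\end{proof}

\subsection{Completion of the Proof}
We prove~\eqref{mainU}, with constants depending on $\kappa$ and $b$. Since $\rho\le1$, we may assume that $M$ is large and $\log(n+K)\le M$. Put $\m f=\m U\widetilde{\m c}$. By~\eqref{trunc}, $\rho(\m U\m c,\m f)\lesssim e^{-3M}$.

Let $\m y$ list the coordinates of $\m Y$ or of $\m X_j$, according to the choice of $\mathcal I$. Then $d\asymp M^2$. By~\eqref{radcov},~\eqref{trunc} and Lemma~\ref{l:cov},
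\[
\Cov(f_i,\chi)=\frac{2M}{\sqrt{2d}}\sum_{k\in\mathcal I}U_{ik}\mu_k+\BO(M^{-2}),
\]
which is bounded away from zero. Lemma~\ref{l:rect} and~\eqref{trunc} give $\rho(\m f,\m f^G)\lesssim\log(2n)/M$.

By~\eqref{trunc} and Lemmas~\ref{l:mean} and~\ref{l:cov}, the means of $\m f^G$ and $\m U\m g$ differ by $\BO(M^{-1})$ and their covariances by $\BO(M^{-2})$. Moreover, $\Var f_i\ge\Cov(f_i,\chi)^2\gtrsim1$. Lemma~\ref{l:gauss}(ii) gives $\rho(\m f^G,\m U\m g)\lesssim\log(2n)/M$, which proves~\eqref{mainU}. Taking $\m U=\m I$ and $\mathcal I=\{1,\dots,K\}$ gives~\eqref{main}, because the $\mu_k$ are bounded below.\hfill$\square$

\begin{proof}[Proof of Proposition~\ref{p:los}]
The derivation of~\eqref{trunc} is unchanged, since sums and products of regular functions are regular. Let $\m y$ list the coordinates of $\m Y$, and put $\m A=\m E_{k,1}+\m R_k^{1/2}\m X_k\m B_k$. Direct differentiation gives
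\[
\Delta_{\m y}C_k=\frac{2z_k}M\Tr\big[\m A^H(z_k\m I+\m H_k\m H_k^H)^{-1}\m A\big]\Tr\big[\m T_k(z_k\m I+\m H_k^H\m H_k)^{-1}\big]\ge0 .
\]
When the three Gaussian matrices have norm at most $r$, this is $\gtrsim\|\m A\|_F^2$. We have $\E\|\m A\|_F^2\ge\Tr\m R_k\Tr\m S_k/L\gtrsim M$, and the complementary event contributes $\BO(Me^{-2M})$ to this expectation. By~\eqref{radcov}, $\Cov(C_k,\chi)\gtrsim1$ for large $M$. Now apply Lemma~\ref{l:rect} to $\widetilde{\m c}$, and remove the truncation with~\eqref{trunc} and Lemma~\ref{l:gauss}(ii).
\end{proof}

\section{The Proof of Theorem~\ref{t:low}}\label{a:low}
We write each MI as a chi-square variable plus a remainder, and show that the remainder cannot cancel the skewness of the first term. Implicit constants are absolute, except in $\BO_\eta(\cdot)$. We choose $\eta$ small, then $K_0$ large, then $M_0$ large. Until the last subsection, assume $K\le e^N$ and put $\ell=\log(2K)\le2N$. The index $k$ runs over $0,\dots,K$.

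\subsection{Decomposition of the MIs}
Let $\m y_k\in\R^{2N^2}$ list the coordinates of $\m X_k$, so that $\Tr\m X_k^H\m X_k=N+\chi(\m y_k)$. Recall that $N/M\le\eta^2$. By the standard bounds on extreme singular values of Gaussian matrices, there is an absolute $r$ such that each of $\|\m X_k\|$, $\|\m Y\|$ and $\eta^{-1}\|\m Y\m Y^H-\m I\|$ exceeds $r$ with probability at most $e^{-8N}$.

Truncate at this level as in Appendix~\ref{a:reg}. Since $\widetilde{\m Y}$ is $(\BO(1),M)$-regular, the $N\times N$ matrices
\[
\m A_k=\widetilde{\m X}_k^H\widetilde{\m X}_k,\qquad\boldsymbol\Xi=\psi\big(\eta^{-1}(\widetilde{\m Y}\widetilde{\m Y}^H-\m I)\big)
\]
are $(\BO(1),N)$-regular. Define
\[
r_k=\eta\Tr\m A_k\boldsymbol\Xi+\sum_{j\ge2}\frac{(-\eta)^{j-1}}j\Tr[\m A_k(\m I+\eta\boldsymbol\Xi)]^j,\qquad f_k=\chi(\m y_k)+r_k .
\]
For small $\eta$, the product rule for regular functions shows that the series converges, with $|\nabla r_k|\lesssim\eta$ and $\|\nabla^2r_k\|\lesssim\eta/N$. When no truncation is active, the series of the logarithm gives $f_k=C_k/\eta-N$. So this identity holds for all $k$ outside an event of probability $\BO(e^{-7N})$.

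It therefore suffices to compare $\m f$ with $\m g'=\m g/\eta-N\m 1$. As in~\eqref{trunc}, the truncation has an exponentially small effect on means and covariances. By Lemmas~\ref{l:mean} and~\ref{l:cov},
\begin{equation}\label{mom}
\E f_k=\E g_k'+\BO_\eta(N^{-1}),\qquad\Cov(f_k,f_l)=\Cov(g_k',g_l')+\BO_\eta(N^{-2}).
\end{equation}

Resample the radius of every $\m y_k$ using independent standard Gaussian variables $\xi_k$. Call the resulting vector $\m f^*$; it has the law of $\m f$. Let $\beta=\Cov(r_k,\chi(\m y_k))=\BO(\eta)$. Since $r_k$ depends only on $\m y_k$ and $\m Y$, Lemma~\ref{l:rad} and~\eqref{cf} give
\begin{equation}\label{dec}
f_k^*=v_k+\frac{\xi_k^2+\tau(\xi_k)}{3N}+e_k,\qquad
v_k=\xi_k+\varrho_k,\qquad\varrho_k=r_k+\beta(\xi_k-\chi(\m y_k)).
\end{equation}
Here $\tau=\tau_{2N^2}$ and $|e_k|\lesssim\eta(\xi_k^2+\Lambda_{r_k})/N+(1+|\xi_k|^3)/N^2$. For $N\ge\eta^{-2}$, Gaussian concentration yields
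\begin{equation}\label{small}
\E\max_k|e_k|\lesssim\frac{\eta\ell}N,\qquad\|e_k\|_{L^2}\lesssim\frac\eta N,\qquad\E\max_k|\varrho_k-\E\varrho_k|\lesssim\eta\sqrt\ell .
\end{equation}
As functions of $\m x$ and the $\xi_j$, the $v_k$ satisfy $\|\nabla^2v_k\|\lesssim\eta/N$ and $|\nabla v_k|\lesssim1+|\m y_k|/N$. We will also use the identity
\begin{equation}\label{hrep}
h(u)=\int_\R h''(t)\,[\max(u,t)-t]\,dt,
\end{equation}
which holds for translates of $\Phi$ and for smooth compactly supported $h$. It lets us apply Lemmas~\ref{l:gauss}(i) and~\ref{l:max} to $h$ of a maximum, at the cost of one constant coordinate and a factor $\|h''\|_{L^1}$.

\subsection{The Range $K_0\le K\le e^N$}
Fix $\theta\in\{0,1\}$. Put $m(\m u)=\max_{1\le k\le K}(u_k-\theta u_0)$ and $h(u)=\Phi(u-\E m(\m v))$. By the Poincar\'e inequality, $\Var m(\m v)\lesssim\E\max_k|\nabla v_k|^2\lesssim1$. For a suitable absolute $c_3$, small $\eta$ and large $K_0$, each of the events
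\[
|m(\m v)-\E m(\m v)|\le c_3,\qquad\max_{k\ge1}\xi_k\ge\sqrt\ell,\qquad\max_k|\varrho_k-\E\varrho_k|\le\sqrt\ell/4
\]
has probability at least $0.9$. The means $\E\varrho_k$ are equal. On the intersection of the three events, the index $k\ge1$ that maximizes $v_k$ therefore has $\xi_k\ge\sqrt\ell/2$.

Adding $\xi_k^2/(3N)$ to $v_k$ for every $k\ge1$ never decreases $m$. On this intersection it increases $m$ by at least $\ell/(12N)$, a number smaller than one. The other terms in~\eqref{dec} change $\E h(m)$ by $\BO((1+\eta\ell)/N)$. With the absolute constant $c_4=0.7\,\varphi(c_3+1)/12$, we obtain
\begin{equation}\label{gain}
\E h(m(\m f))\ge\E h(m(\m v))+\frac{c_4\ell}N-\BO\Big(\frac{1+\eta\ell}N\Big).
\end{equation}
We pass from $\m v$ to $\m g'$ on the right-hand side in three steps.
\begin{enumerate}
\item By Lemma~\ref{l:max} and~\eqref{hrep}, replacing $\m v$ by $\m v^G$ costs $\BO(\eta\ell/N)$.
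\item By~\eqref{dec} and~\eqref{small}, $\|f_k^*-v_k\|_{L^2}\lesssim1/N$. The Gaussian vector $(\m f^*,\m v)^G$ thus couples $\m f^G$ and $\m v^G$ with expected maximum difference $\BO(\sqrt\ell/N)$. This bounds the cost of replacing $\m v^G$ by $\m f^G$.
\item By~\eqref{mom}, Lemma~\ref{l:gauss}(i) and~\eqref{hrep}, replacing $\m f^G$ by $\m g'$ costs $\BO_\eta(\sqrt\ell/N)$.
\end{enumerate}
For small $\eta$ and then large $K_0$,~\eqref{gain} gives
\[
\E h(m(\m f))-\E h(m(\m g'))\ge\frac{(c_4-\BO(\eta))\ell-\BO_\eta(\sqrt\ell)}N\ge\frac{c_4\ell}{2N}.
\]
Since $\|h'\|_{L^1}=1$, the distribution functions of $m(\m f)$ and $m(\m g')$ differ by at least this amount in supremum norm. The choice $\theta=1$ proves~\eqref{lowsop}. The choice $\theta=0$ proves~\eqref{low} in this range, because $\{m\le t\}$ is then a rectangle.

\subsection{The Remaining Values of $K$}
Discarding coordinates cannot increase $\rho$. For $K>e^N$, keep $\lfloor e^N\rfloor$ coordinates and use the bound just proved.

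For $K<K_0$, it suffices to show that $\rho(f_1,g_1')\gtrsim1/N$. Fix an odd, smooth, compactly supported $h_0$ with $\E h_0'(\xi)=0$ and $\E(\xi^2-1)h_0'(\xi)=1$. It exists because these expectations equal $\E\xi h_0(\xi)$ and $\E(\xi^3-3\xi)h_0(\xi)$, which are linearly independent functionals of $h_0$. Let $\sigma^2=\Var g_1'$, which is $1+\BO(\eta)$ for large $N$. Put $h(u)=h_0((u-\E v_1)/\sigma)$.

By~\eqref{mom} and~\eqref{dec}, $\E g_1'-\E v_1=\BO_\eta(1/N)$. Since $\E h_0(\xi)=\E h_0'(\xi)=0$, this gives $\E h(g_1')=\BO_\eta(N^{-2})$. By oddness $\E h(v_1^G)=0$, so Lemma~\ref{l:max} and~\eqref{hrep} give $\E h(v_1)=\BO(\eta/N)$. Also $\|h'(v_1)-h_0'(\xi_1)\|_{L^2}\lesssim\eta$. A Taylor expansion in~\eqref{dec}, with dominated convergence for $\tau\to-1$, now yields
\[
\E h(f_1)-\E h(g_1')=\frac{1+\BO(\eta)+o(1)}{3N}\qquad(N\to\infty).
\]
The left-hand side is at most $\|h_0'\|_{L^1}\,\rho(f_1,g_1')$. This proves~\eqref{low} for every $K$.\hfill$\square$

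\begin{thebibliography}{99}
\bibitem{hachem} W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, and L. Pastur, ``A new approach for mutual information analysis of large dimensional multi-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{outage} X. Zhang, X. Yu, and S. Song, ``Outage probability and finite-SNR DMT analysis for IRS-aided MIMO systems: How large IRSs need to be?'' \emph{IEEE J. Sel. Topics Signal Process.}, vol. 16, 2022.
\bibitem{double} X. Zhang and S. Song, ``Asymptotic mutual information analysis for double-scattering MIMO channels: A new approach by Gaussian tools,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023; arXiv:2207.12709.
\bibitem{source} X. Zhang and S. Song, ``Secrecy analysis for IRS-aided wiretap MIMO communications: Fundamental limits and system design,'' arXiv preprint, Sep. 2022.
\bibitem{twohop} Z. Zhuang, X. Zhang, D. Xu, and S. Song, ``Fundamental limits of two-hop MIMO channels: An asymptotic approach,'' arXiv:2402.03772.
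\bibitem{cckk} V. Chernozhukov, D. Chetverikov, K. Kato, and Y. Koike, ``Improved central limit theorem and bootstrap approximations in high dimensions,'' \emph{Ann. Statist.}, vol. 50, 2022.
\bibitem{cckk26} V. Chernozhukov, D. Chetverikov, K. Kato, and Y. Koike, ``Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions,'' arXiv:2611.21474.
\bibitem{lopes} M. E. Lopes and R. Masini, ``High-dimensional Gaussian and bootstrap approximation: Near $1/\sqrt n$ rates with general covariance,'' arXiv:2611.17923.
\bibitem{susun} Z.-Y. Su and X. Sun, ``Optimal high-dimensional martingale CLTs over rectangles,'' arXiv:2611.27929.
\bibitem{optimal} ``The optimal rate in the high-dimensional central limit theorem for rectangles,'' arXiv:2612.19649.
\bibitem{fang} X. Fang and Y. Koike, ``High-dimensional central limit theorems by Stein's method,'' \emph{Ann. Appl. Probab.}, vol. 31, 2021.
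\bibitem{chat09} S. Chatterjee, ``Fluctuations of eigenvalues and second order Poincar\'e inequalities,'' \emph{Probab. Theory Related Fields}, vol. 143, 2009.
\bibitem{koike19} Y. Koike, ``Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data,'' \emph{Ann. Statist.}, vol. 47, 2019.
\bibitem{chat05} S. Chatterjee, ``An error bound in the Sudakov--Fernique inequality,'' arXiv:math/0510424.
\bibitem{cck17} V. Chernozhukov, D. Chetverikov, and K. Kato, ``Central limit theorems and bootstrap in high dimensions,'' \emph{Ann. Probab.}, vol. 45, 2017.
\bibitem{koike21} Y. Koike, ``Notes on the dimension dependence in high-dimensional central limit theorems for hyperrectangles,'' \emph{Jpn. J. Stat. Data Sci.}, vol. 4, 2021.
\bibitem{emz} R. Eldan, D. Mikulincer, and A. Zhai, ``The CLT in high dimensions: Quantitative bounds via martingale embedding,'' \emph{Ann. Probab.}, vol. 48, 2020.
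\bibitem{alos} E. Al\`os, ``A decomposition formula for option prices in the Heston model and applications to option pricing approximation,'' \emph{Finance Stoch.}, vol. 16, 2012.
\bibitem{bl} H. J. Brascamp and E. H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' \emph{J. Funct. Anal.}, vol. 22, 1976.
\bibitem{temme} N. M. Temme, ``The asymptotic expansion of the incomplete gamma functions,'' \emph{SIAM J. Math. Anal.}, vol. 10, 1979.
\bibitem{bcdf} S. Belinschi, M. Capitaine, S. Dallaporta, and M. F\'evrier, ``Fluctuations of the Stieltjes transform of the empirical spectral distribution of selfadjoint polynomials in Wigner and deterministic diagonal matrices,'' arXiv:2107.10031.
\bibitem{najim} J. Najim and J. Yao, ``Gaussian fluctuations for linear spectral statistics of large random covariance matrices,'' \emph{Ann. Appl. Probab.}, vol. 26, 2016.
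\end{thebibliography}
\end{document}
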